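\documentclass[preprint,12pt]{elsarticle}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\sd}{\mathbin{\triangle}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the 2-isomorphism theorem for delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moffatt and Oh showed that the delta-matroid of a ribbon graph determines it up
to vertex joins, vertex cuts and mutation. We give an elementary, self-contained
proof. It needs neither the split decomposition of graphs nor the unique
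representability of prime circle graphs, and it yields the latter as a corollary.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

Whitney's 2-Isomorphism Theorem~\cite{Wh} says how much of a graph is remembered
by its cycle matroid: the graph can be recovered up to gluing or separating at
single vertices and twisting at pairs of vertices. For graphs in surfaces, or
equivalently ribbon graphs, the part of the cycle matroid is played by a
delta-matroid~\cite{Bmaps,CMNR}. Moffatt and Oh~\cite{MO} found the corresponding
form of Whitney's theorem.

\begin{theorem}\label{t1}
Two ribbon graphs $\G$ and $\bH$ have isomorphic delta-matroids if and only if
one can be transformed into the other by a sequence of isomorphisms, vertex
joins, vertex cuts and mutations.
\end{theorem}

The three moves are recalled in Definitions~\ref{djoin} and~\ref{dmut}.

Most of the difficulty of Theorem~\ref{t1} lies in the statement that chord
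diagrams with the same intersection graph are related by mutations
(Theorem~\ref{t2} below). Moffatt and Oh quote this from Chmutov and
Lando~\cite{CL}, who note that it is implicit in~\cite{Bprime,Co,GSH}.
Traldi~\cite{Tr} traces a version of it to Ghier~\cite{Gh}, whose paper we know
only through his account, and deduces an analogue of Theorem~\ref{t1} for
4-regular graphs. The proof in~\cite{CL} rests on two substantial theorems. One
is Cunningham's canonical split decomposition~\cite{Cu}. The other, due to
Bouchet~\cite{Bprime} and to Gabor, Supowit and Hsu~\cite{GSH}, says that a prime
circle graph has only one chord diagram. The recursive description of all chord
diagrams of a graph in~\cite{CFK} also relies on this uniqueness theorem. To pass
from chord diagrams to ribbon graphs, \cite{MO} further uses binary
representations of delta-matroids and loop complementation.

The proof given here uses none of these results. We take two chord diagrams with
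the same intersection graph and cut both into arcs, so that corresponding arcs
are left by the same chords. If the chords leaving some arc go to different
places, then that arc can be cut again in both diagrams. When no such arc
remains, the arcs are matched in pairs, and induction applies to each pair. An
extremal choice supplies the first cuts. The only fact we take from the
literature is the standard description of ribbon graphs by arrow presentations.

Several of the devices have precedents. Lemma~\ref{lcut} builds on the
observation, exploited by Kloks~\cite{Kl}, that minimal separators of a circle
graph can be read from lines drawn across a chord diagram. Cutting until nothing
changes is a form of partition refinement, as used for transitive orientation
in~\cite{MS}. The choice of a maximal connected set in Lemma~\ref{lstart} is in
the spirit of Tutte's construction of peripheral cycles~\cite{Tu}. The
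translation between ribbon graphs and chord diagrams by partial duality
follows~\cite{MO}.

\section{Background}\label{s2}

The material in this section is standard; see~\cite{CMNR,EM} for fuller accounts.

\subsection{Delta-matroids}

A \emph{delta-matroid} is a pair $(E,\F)$, where $E$ is finite and $\F$ is a
non-empty family of subsets of $E$, called \emph{feasible sets}, that satisfies a
symmetric exchange axiom. We shall not need the axiom. An \emph{isomorphism} is a
bijection of ground sets under which the feasible sets correspond. Symmetric
difference is written $\sd$.

\subsection{Ribbon graphs}

A \emph{ribbon graph} $\G=(V,E)$ is a surface built from a non-empty finite set
$V$ of disjoint discs, the \emph{vertices}, and a finite set $E$ of disjoint
discs, the \emph{edges}. Each edge is attached to the vertex boundaries along two
disjoint arcs of its own boundary, called its \emph{ends}. The other two arcs of
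its boundary are its \emph{sides}. An \emph{isomorphism} is a homeomorphism
taking vertices to vertices and edges to edges.

Orient the boundary of each edge arbitrarily, and regard the two ends of each
edge $e$ as arrows labelled $e$. The vertex boundaries, with these arrows on
them, form an \emph{arrow presentation} $\cA$ of $\G$~\cite{Ch}. Conversely, any
finite non-empty collection of circles carrying disjoint labelled arrows, two for
each label, presents a ribbon graph that is unique up to isomorphism: fill in the
circles, and for each label attach a disc whose oriented boundary runs along both
arrows. Reversing both $e$-arrows merely changes the orientation chosen for $e$.

To \emph{splice} at $e$, delete the two $e$-arrows and insert two new ones, each
running from the head of one old arrow to the tail of the other. This trades the
ends of $e$ for its sides. Let $\cA^F$ be the result of splicing at every edge of
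$F\subseteq E$; it presents Chmutov's partial dual~\cite{Ch}. By construction,
$(\cA^F)^{F'}=\cA^{F\sd F'}$, and the circles of $\cA^F$ are the boundary
components of the ribbon subgraph $(V,F)$. We denote their number by $b(F)$.

\subsection{Ribbon graphic delta-matroids}

The delta-matroid $D(\G)$ has ground set $E$, and $F$ is feasible when $b(F)$ is
the number of components of $\G$. That number is a lower bound for $b$, attained
by any maximal forest. So the feasible sets are the sets that minimise $b$.

In an arrow presentation with just one circle, call an edge \emph{twisted} if its
arrows point opposite ways round the circle, and say that two edges \emph{cross}
if their arrows alternate.

\begin{lemma}\label{lread}
Let $\cA$ present a connected ribbon graph $\G$, and let $F$ be feasible, so that
$\cA^F$ has one circle. Then $D(\G)$ and $F$ determine which edges are twisted in
$\cA^F$ and which pairs of edges cross.
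\end{lemma}

\begin{proof}
The $e$-arrows separate the rest of the circle into two arcs. If $e$ is
untwisted, splicing at $e$ closes these arcs into two circles. If $e$ is twisted,
it gives one circle, with one of the arcs reversed. Hence $e$ is twisted exactly
when $F\sd\{e\}$ is feasible.

Now let $f\neq e$. If $e$ is untwisted, a further splice at $f$ merges the two
circles exactly when $f$ crosses $e$. If $e$ is twisted, the splice at $e$
changes whether $f$ is twisted exactly when $f$ crosses $e$. In both cases the
feasibility of $F\sd\{e\}$, $F\sd\{f\}$ and $F\sd\{e,f\}$ decides whether $e$ and
$f$ cross.
\end{proof}

\section{Mutation and the main result}\label{s3}

We now recall the moves of~\cite{MO}. A \emph{free arc} of a ribbon graph is an
arc in the boundary of a vertex that meets no edge.

\begin{definition}\label{djoin}
A \emph{vertex join} identifies a free arc of a ribbon graph $\G_1$ with a free
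arc of a disjoint ribbon graph $\G_2$, merging the two vertices involved. A
\emph{vertex cut} is the inverse operation.
\end{definition}

\begin{definition}\label{dmut}
For $i=1,2$, let $\alpha_i$ and $\beta_i$ be disjoint directed free arcs of a
ribbon graph $\G_i$. There are four ways to identify $\alpha_1,\beta_1$ with
$\alpha_2,\beta_2$ so that directions are either both preserved or both reversed,
as $\alpha_1$ may be matched with $\alpha_2$ or with $\beta_2$. Ribbon graphs
obtained from two of these four identifications differ by a \emph{mutation}.
\end{definition}

Turning a ribbon graph over is a mutation in which $\G_1$ consists of two
isolated vertices. So it does not matter for Theorem~\ref{t1} whether
isomorphisms of orientable ribbon graphs are required to preserve an orientation.

Mutation has a simple description in terms of arrow presentations, corresponding
to the balanced mutation of~\cite{Tr}. Suppose that four points $1,2,3,4$, lying
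on no arrow, divide $\cA$ into parts $\cA_1$ and $\cA_2$. We require that each
part consists of some whole circles and two arcs whose ends are the four points,
and that arrows with the same label are in the same part. A \emph{regluing}
separates the parts and attaches each point $p$ of $\cA_2$ to the point
$\sigma(p)$ of $\cA_1$, where $\sigma$ is one of the permutations
\[ (12)(34),\qquad (13)(24),\qquad (14)(23). \]

\begin{lemma}\label{lglue}
\leavevmode
\begin{enumerate}
\item Two ribbon graphs differ by a mutation if and only if they have arrow
presentations that differ by a regluing.
\item If $\cB$ is a regluing of $\cA$, then for every edge set $F$, $\cB^F$ is a
regluing of $\cA^F$ and has the same number of circles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a mutation, obtain $\cA_i$ from an arrow presentation of $\G_i$ by
deleting the interiors of $\alpha_i$ and $\beta_i$. Number the tail and head of
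$\alpha_i$ by $1,2$ and those of $\beta_i$ by $3,4$. The four identifications
attach $\cA_2$ to $\cA_1$ by the identity and the three permutations above, and
these four permutations form a group.

Conversely, given a regluing, number the points so that the arcs of $\cA_1$ join
$1$ to $2$ and $3$ to $4$. Add to each $\cA_i$ an arc $\alpha_i$ from $1$ to $2$
and an arc $\beta_i$ from $3$ to $4$. The result presents a ribbon graph $\G_i$.
Since $\alpha_1$ and $\beta_1$ are on different vertices of $\G_1$, each of the
four identifications merges vertices into discs, and so gives a ribbon graph.
These ribbon graphs are presented by $\cA$ and its three regluings.

(2) A splice takes place inside one part and away from the four points, so it
commutes with regluing. The arcs of each part split the four points into two
pairs. The four arcs form two circles if the two pairings agree, and one circle
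otherwise. Each $\sigma$ fixes all three pairings of $\{1,2,3,4\}$, so the number
of circles is unchanged.
\end{proof}

\section{The proof of Theorem~\ref{t1}}\label{s4}

A \emph{chord diagram} on a finite set $E$ of letters is a word $w$ in which each
letter occurs twice, thought of as written round a circle. Its \emph{intersection
graph} $I(w)$ has vertex set $E$, with two letters adjacent when they
\emph{cross}, that is, when their occurrences alternate. A set of letters is
\emph{connected} if it is non-empty and induces a connected subgraph. We write
$N(C)$ for the set of letters outside $C$ with a neighbour in $C$.

A \emph{factor} $U$ of $w$ is a possibly empty run of consecutive positions, and
$\ol U$ is its reverse. We write $[U]$ for the set of letters that occur exactly
once in $U$, so that $[U_1U_2]=[U_1]\sd[U_2]$. A letter or set of letters
\emph{lies in} $U$ if all of its occurrences are in $U$.

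If $w=w_1Aw_2Bw_3$ and $[A]=[B]$, then $(A,B)$ is a \emph{share}. Equivalently,
each letter that occurs in $AB$ occurs there twice. A \emph{mutation} replaces
$w$ by
\[ w_1\ol A w_2\ol B w_3 \qquad\text{or}\qquad w_1Bw_2Aw_3 , \]
and $w\sim w'$ means that $w$ and $w'$ are related by a sequence of mutations.
Taking $w=AB$ shows that rotating and reversing $w$ are mutations. Mutation
preserves $I(w)$. Indeed, the letters of the share keep their cyclic order up to
reversal, as do the other letters, and a letter $a$ of the share crosses another
letter $b$ outside it exactly when $a\in[A]$ and $b\in[w_2]$. We shall prove the
converse.

\begin{theorem}\label{t2}
If $w$ and $w'$ are chord diagrams with $I(w)=I(w')$, then $w\sim w'$.
\end{theorem}

We begin with two routine lemmas. The \emph{span} of a connected set $C$ is the
shortest factor in which it lies. The occurrences of the letters of $C$ divide
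the rest of the circle into \emph{gaps}, one of which is the complement of the
span. Each gap is a factor of a rotation of $w$.

\begin{lemma}\label{lbasic}
Let $C$ be a connected set of letters and $U$ a factor.
\begin{enumerate}
\item If $C$ lies in $U$, then every letter of $N(C)$ occurs in $U$.
\item If $C\cap[U]=\emptyset$, then $C$ lies in $U$ or no letter of $C$ occurs in
$U$.
\item If $U$ is a gap or the span of $C$, then $[U]\subseteq N(C)$.
\item Every connected set disjoint from $C\cup N(C)$ lies in a single gap of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A letter lying in $U$ cannot cross a letter absent from $U$. This gives (1) and
(2). If $x\notin C\cup N(C)$, then (2), applied to the factor between the
occurrences of $x$, shows that $C$ lies entirely on one side of $x$. So $x$ lies
in a single gap. This gives (3), and (4) follows from (2) and (3).
\end{proof}

Let $u$ be a chord diagram with a distinguished letter $z$, and let $PQ$ be a
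chord diagram using none of the other letters of $u$. Write $u(P,Q)$ for the
result of replacing the first $z$ in $u$ by $P$ and the second by $Q$.

\begin{lemma}\label{lsub}
If $u\sim u'$, then $u(P,Q)\sim u'(P,Q)$.
\end{lemma}

\begin{proof}
Suppose that one mutation takes $u$ to $u'$. Its share contains both occurrences
of $z$ or neither. So it induces a mutation from $u(P,Q)$ to one of $u'(P,Q)$,
$u'(Q,P)$, $u'(\ol P,\ol Q)$ and $u'(\ol Q,\ol P)$. These four diagrams are
related by mutations of the share $(P,Q)$.
\end{proof}

From now on, $w$ and $w'$ are chord diagrams on $n$ letters with the same
intersection graph $I$. The next lemma is the key step.

\begin{lemma}\label{lcut}
Let $U$ and $U'$ be factors of $w$ and $w'$ with $[U]=[U']=X$. Suppose that $X$
is coloured, with at least two colours appearing, so that
\begin{enumerate}
\item[(a)] any two letters of different colours occur in the same order in $U$
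and in $U'$;
\item[(b)] a connected set with neighbours of two different colours lies in $U$
if and only if it lies in $U'$.
\end{enumerate}
Then there are factorisations $U=U_1U_2$ and $U'=U_1'U_2'$ such that, for
$i=1,2$, the sets $[U_i]$ and $[U_i']$ are equal and meet $X$.
\end{lemma}

\begin{proof}
Let $R$ consist of the letters of $X$ that are preceded in $U$ by no letter of
another colour. By (a), $U'$ gives the same set. In both factors the letters of
$R$ precede those of $X\setminus R$, and neither set is empty. Call a
factorisation $U=U_1U_2$ a \emph{cut} if $[U_1]\cap X=R$, and likewise for $U'$.
A letter \emph{straddles} the cut if it occurs in both halves. Thus $[U_1]$
consists of $R$ and the straddling letters.

Among all cuts of $U$ and of $U'$, choose one with the fewest straddling letters.
By symmetry we may assume that it is a cut $U'=U_1'U_2'$. Let $Z$ be the set of
letters that lie in $U$ and do not straddle this cut. It suffices to find a cut
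$U=U_1U_2$ that no letter of $Z$ straddles. For then $[U_1]\subseteq[U_1']$,
equality holds by minimality, and $[U_2]=X\sd[U_1]=[U_2']$.

Let $r$ be the last letter of $R$ in $U$, and $s$ the next letter of $X$. Their
colours differ, and the cuts of $U$ are the factorisations made between them. If
no letter of $Z$ straddles the cut immediately after $r$, we are done. Otherwise
some connected set $C\subseteq Z$ has $r$ in its span. Choose such a set with its
span as long as possible.

Suppose that the span also contains $s$. Then $r,s\in N(C)$ by
Lemma~\ref{lbasic}(3), so $C$ lies in $U'$ by (b). As no letter of $C$ straddles
the cut of $U'$, Lemma~\ref{lbasic}(2) shows that $C$ lies in $U_1'$ or in
$U_2'$. This contradicts Lemma~\ref{lbasic}(1), since $s$ is absent from $U_1'$
and $r$ is absent from $U_2'$.

We may therefore cut $U$ immediately after the span of $C$. A letter $z\in Z$
straddling this cut would either enclose that span or occur once in it. In the
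second case $C\cup\{z\}$ is connected, by Lemma~\ref{lbasic}(3). So $\{z\}$ or
$C\cup\{z\}$ would contradict the choice of $C$.
\end{proof}

An \emph{alignment} is a pair of factorisations into \emph{blocks}
\[ w=W_1\cdots W_k,\qquad w'=W_1'\cdots W_k',\qquad\text{with }
   [W_i]=[W_i']\neq\emptyset\text{ for all }i. \]
A letter of $[W_i]$ belongs to $[W_j]$ for exactly one $j\neq i$, and we say that
it \emph{joins} $W_i$ to $W_j$. The alignment is \emph{paired} if each block is
joined to only one other. In that case the blocks fall into shares $(W_i,W_j)$,
which we call the \emph{shares of the alignment}.

\begin{lemma}\label{lrefine}
Every alignment can be refined to a paired alignment.
\end{lemma}

\begin{proof}
Take a refinement with as many blocks as possible, and suppose that $W_i$ is
joined to more than one block. Colour each letter of $[W_i]$ by the index of the
other block in which it occurs. If $x$ and $y$ have colours $j\neq l$, then their
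order in $W_i$, or in $W_i'$, is determined by $i,j,l$ and by whether they cross.
So (a) holds for $W_i$ and $W_i'$.

Let $C$ be a connected set that lies in $W_i$ and has $x$ and $y$ as neighbours.
It is disjoint from every $[W_m]=[W_m']$. By Lemma~\ref{lbasic}(2) and (1), it
lies in a single block of $w'$, and both $x$ and $y$ occur in that block. The
only such block is $W_i'$. The converse is symmetric, so (b) holds. Now
Lemma~\ref{lcut} gives a finer alignment, a contradiction.
\end{proof}

It remains to find an alignment to start from. Two letters $a,b$ are \emph{twins}
if they have the same neighbours outside $\{a,b\}$.

\begin{lemma}\label{lstart}
Suppose that $n\geq2$ and that $I$ is connected and has no twins. Then, after
rotating and possibly reversing $w$ and $w'$, there is a paired alignment each of
whose shares has at most $n-2$ letters.
\end{lemma}

\begin{proof}
There is a letter whose non-neighbours include both ends of an edge, since
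otherwise $I$ would be complete multipartite and would have twins. So we may
choose a maximal connected set $C$ such that $I-(C\cup N(C))$ has an edge. Put
$X=N(C)$, which is non-empty, and let $M$ be the vertex set of a component of
$I-(C\cup X)$ that has an edge. Maximality, applied to $C\cup\{x\}$, shows that
\begin{equation}\label{eq}
\text{every $x\in X$ is adjacent to at least one end of every edge within $M$.}
\end{equation}
In particular $N(M)=X$.

By Lemma~\ref{lbasic}(4), $C$ lies in a gap $T$ of $M$. Rotate $w$ so that
$w=UT$; then $U$ is the span of $M$. Each letter of $X$ has a neighbour lying in
$U$ and a neighbour lying in $T$, so Lemma~\ref{lbasic}(1) and (3) give
$[U]=[T]=X$. Write $w'=U'T'$ in the same way. The neighbours in $M$ of a letter
$x\in X$ are the letters of $M$ that enclose its occurrence in $U$, and likewise
for $U'$.

\smallskip
\emph{Case 1: all letters of $X$ have the same set $Y$ of neighbours in $M$.}
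No letter of $M$ occurs exactly once in the factor of $U$ between two letters of
$X$. As $U$ begins with a letter of $M$, Lemma~\ref{lbasic}(2) shows that no
letter of $M$ occurs in that factor at all. Hence $U=APB$, where $P$ is a gap of
$M$ in which every letter of $X$ occurs. Each letter outside $M\cup X$ lies in a
single gap of $M$, so $[P]=X$ and $[A]=[B]=Y$. The same holds in $w'$. Thus
$w=APBT$ and $w'=A'P'B'T'$ form a paired alignment. One of its two shares
contains $M$ and the other contains $C\cup X$, so each misses at least two
letters.

\smallskip
\emph{Case 2: some $a\in M$ is adjacent to some but not all letters of $X$.}
Let $b\in M$ be a neighbour of $a$, and colour each $x\in X$ by its set of
neighbours in $\{a,b\}$. Replacing $UT$ by $\ol U\,\ol T$ if necessary, and
similarly for $w'$, we may assume that $a$ and $b$ occur in the order $abab$ in
both $U$ and $U'$. By \eqref{eq} the possible colours are $\{a\}$, $\{a,b\}$ and
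$\{b\}$. They come in this order in both factors, so (a) holds.

Let $K$ be a connected set lying in $U$ or in $U'$. It avoids $X=N(M)$, so it is
either contained in $M$ or disjoint from $M\cup N(M)$. In the first case it lies
in both $U$ and $U'$. In the second it lies in a gap of $M$ inside $U$ or $U'$.
Its neighbours in $X$ then occur in that gap, and so have a single colour. Thus
(b) holds.

Lemma~\ref{lcut} now gives an alignment $w=U_1U_2T$, $w'=U_1'U_2'T'$ in which
both $U_1$ and $U_2$ are joined to $T$. Since $M$ contains the first and last
letters of $U$, Lemma~\ref{lbasic}(2) shows that $U_1$ is also joined to $U_2$.
Choose a joining letter for each of these three pairs of blocks, and refine the
alignment by Lemma~\ref{lrefine}. The three letters belong to three different
shares of the refinement, so every share misses at least two letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
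We use induction on $n$, the case $n\leq1$ being trivial.

Suppose first that $I$ is disconnected, and let $C$ be the vertex set of a
component. Every gap $T$ of $C$ has $[T]=\emptyset$, so it can be moved to the
end of the word by exchanging it with an empty factor. Hence $w\sim uv$ and
$w'\sim u'v'$, where $u,u'$ are chord diagrams on $C$ and $v,v'$ are chord
diagrams on the other letters. By induction $u\sim u'$ and $v\sim v'$, and so
$w\sim w'$.

Suppose next that $I$ has twins $a$ and $b$. After a rotation, $w=aAbPaBbQ$ if
they cross, and $w=aAbPbBaQ$ if they do not. In either case, being twins means
that $[A]=[B]$. Reversing the share $(Ab,Bb)$ or $(Ab,bB)$ gives, respectively,
\[ ab\,\ol A P\,ab\,\ol B Q\qquad\text{or}\qquad ab\,\ol A P\ol B\,ba\,Q . \]
So, with $a$ as the distinguished letter, $w\sim u(ab,ab)$ or $w\sim u(ab,ba)$
for some $u$ with $I(u)=I-b$. The same alternative holds for $w'$, with some $u'$
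in place of $u$. Induction and Lemma~\ref{lsub} give $w\sim w'$.

Otherwise, take the paired alignment of Lemma~\ref{lstart}, and let $(W_i,W_j)$
be one of its shares. We claim that $(W_i',W_j')$ has the same letters. Let $L$
be the set of all joining letters. By Lemma~\ref{lbasic}(2) and (1), each
component of $I-L$ lies in one block, in which all of its neighbours occur. It
has a neighbour because $I$ is connected. So the letters of $(W_i,W_j)$ are those
of $[W_i]$ together with those of the components of $I-L$ that have a neighbour
in $[W_i]$. This description applies equally to $w'$, proving the claim.

For a new letter $z$, the diagrams $W_izW_jz$ and $W_i'zW_j'z$ therefore have the
same intersection graph, and they have fewer than $n$ letters. By induction and
Lemma~\ref{lsub},
\[ W_iPW_jQ\sim W_i'PW_j'Q \]
for every chord diagram $PQ$ on the remaining letters. Using this together with
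rotations, we can replace the shares of the alignment by their primed
counterparts one at a time. This turns $w$ into $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
A vertex join lowers every $b(F)$ by one. By Lemma~\ref{lglue}, a mutation leaves
every $b(F)$ unchanged. So none of the moves alters the delta-matroid.

Conversely, suppose that $D(\G)\cong D(\bH)$. Use vertex joins to make both
ribbon graphs connected, and label their edges so that $D(\G)=D(\bH)$. Let $\cA$
and $\cB$ be arrow presentations of them, and let $F$ be feasible. Each of
$\cA^F$ and $\cB^F$ is a single circle, and reading the labels round these
circles gives chord diagrams $w$ and $w'$. By Lemma~\ref{lread} the two circles
have the same twisted edges and $I(w)=I(w')$. So $w\sim w'$, by Theorem~\ref{t2}.

A mutation of a share $(A,B)$ is realised by a regluing in which $\cA_2$ consists
of two arcs carrying $A$ and $B$. It reverses both arrows of an edge or neither,
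and so preserves the set of twisted edges. Hence a sequence of regluings takes
$\cA^F$ to a circle with the same word and the same twisted edges as $\cB^F$. For
a suitable choice of orientations of the edges of $\bH$, this circle is $\cB^F$.
Splice every term of the sequence at $F$. By Lemma~\ref{lglue}, the result is a
sequence of mutations from $\G$ to a ribbon graph isomorphic to $\bH$.
\end{proof}

We finish with two consequences. Vertex joins were used only to make the ribbon
graphs connected, so we recover the following refinement from~\cite{MO}.

\begin{corollary}
Connected ribbon graphs with isomorphic delta-matroids are related by
isomorphisms and mutations alone.
\end{corollary}

The second is the uniqueness theorem of~\cite{Bprime,GSH} on which the earlier
proof depends. A \emph{split} of a connected graph is a partition of its vertices
into two sets, each of size at least two, such that the edges between the sets
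form a complete bipartite graph.

\begin{corollary}
If $I(w)$ is connected and has no split, then it determines $w$ up to rotation
and reversal.
\end{corollary}

\begin{proof}
We may assume that $w$ has at least two letters. By Theorem~\ref{t2}, it is
enough to show that every mutation of such a diagram is a combination of
rotations and reversals. Rotate so that $w=APBQ$, where $(A,B)$ is the share. The
edges between the letters of $AB$ and those of $PQ$ are exactly the pairs with
one letter in $[A]$ and the other in $[P]$. As there is no split, $AB$ or $PQ$
has at most one letter. By connectivity, either $A=B$ or $P=Q$ is a word of
length at most one. In the first case the mutation does nothing. In the second,
$BPAQ$ is a rotation of $w$, and $\ol AP\ol BQ$ is a rotation of $\ol w$.
\end{proof}

\end{document}
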